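\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Jint}{\operatorname{Int}}
\newcommand{\Hm}[1]{\lVert #1\rVert_{-1}}
\newcommand{\dd}{\,\mathrm dx}
\newcommand{\eps}{\varepsilon}

\title[Regularity of energy-maximizing vortex patches]
{A short proof of boundary regularity for energy-maximizing vortex patches}
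\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Wang and Wang recently proved that every energy-maximizing vortex patch in a bounded Jordan domain is bounded by finitely many disjoint analytic curves on which the velocity does not vanish. We give a short proof of their theorem. The patch is compared with two competitors, obtained by filling and by emptying a small disk centered on its boundary. The resulting lower bound for the stream function exceeds, by a factor $\pi/2$, the growth that the Poisson equation allows at a stagnation point. The argument needs no second variation, no blow-up and no preliminary study of the regular part of the boundary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $D\subset\R^2$ be a bounded Jordan domain filled with an incompressible ideal fluid. In terms of the vorticity $\omega$, the Euler equations with an impermeable wall read
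\begin{equation}\label{eq:euler}
 \partial_t\omega+\mathbf v\cdot\nabla\omega=0,
 \qquad \mathbf v=\nabla^\perp\G\omega,
\end{equation}
where $\nabla^\perp=(\partial_2,-\partial_1)$ and $\G$ is the inverse of $-\Delta$ with zero Dirichlet data. A vortex patch is a solution whose vorticity is a multiple of the characteristic function of a set. Turkington \cite{Turkington} obtained steady patches as maximizers of the kinetic energy
\[
 \cE(\omega)=\frac12\int_D\omega\,\G\omega\dd
\]
over the class
\[
 \cK_\lambda=\Bigl\{\omega\in L^\infty(D):0\leq\omega\leq\lambda,\ \int_D\omega\dd=1\Bigr\},
 \qquad \lambda>|D|^{-1}.
\]
He showed that for large $\lambda$ the patch is bounded by a single $C^1$ curve. For general $\lambda$ he raised the question of how large the set of stagnation points on the boundary of the patch can be. Cao, Wang and Wang \cite{CWW} proved that this set is always empty.

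The purpose of this paper is to give a simpler proof of their result, which we now state. The interior of a Jordan curve $\Gamma$ is written $\Jint(\Gamma)$, and $\bigsqcup$ indicates a disjoint union.

\begin{theorem}[{\cite[Theorem~1.1]{CWW}}]\label{thm:main}
Let $D\subset\R^2$ be a bounded Jordan domain and let $\lambda>|D|^{-1}$. Then $\cE$ has a maximizer in $\cK_\lambda$. For every maximizer $\omega_\lambda$ there are an open set $A_\lambda$ with $\overline{A_\lambda}\subset D$ and a number $q_\lambda>0$ such that, with $u_\lambda=\G\one_{A_\lambda}-q_\lambda$, the following hold.
\begin{enumerate}
\item[(i)] $\omega_\lambda=\lambda\one_{A_\lambda}$ a.e., $A_\lambda=\{u_\lambda>0\}$, and
\[
 -\Delta u_\lambda=\one_{A_\lambda}\quad\text{in }D,
 \qquad u_\lambda=-q_\lambda\quad\text{on }\partial D.
\]
\item[(ii)] $\{u_\lambda=0\}=\partial A_\lambda$ and $\min_{\partial A_\lambda}|\nabla u_\lambda|>0$. Moreover,
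\[
 \partial A_\lambda=\bigsqcup_{j=1}^N\Gamma_j,\qquad
 A_\lambda=\bigsqcup_{j=1}^N\Jint(\Gamma_j)
\]
for some integer $N\geq1$ and real-analytic Jordan curves $\Gamma_1,\dots,\Gamma_N$.
\item[(iii)] Given $\alpha\in(0,1)$, one can find $C,r_*>0$, depending on the patch and on $\alpha$, for which
\begin{equation}\label{eq:density}
 \sup_{p\in\partial A_\lambda}
 \left|\frac{|A_\lambda\cap B_r(p)|}{\pi r^2}-\frac12\right|\leq Cr^\alpha
 \qquad(0<r<r_*).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The paper \cite{CWW} goes on to use Theorem~\ref{thm:main} to count the maximizers in convex domains and to prove their stability. We do not revisit those applications.
\end{remark}

By (i), the function $u=u_\lambda$ solves the unstable obstacle equation
\begin{equation}\label{eq:unstable}
 -\Delta u=\one_{\{u>0\}},
\end{equation}
and the difficulty in Theorem~\ref{thm:main} is to show that $\nabla u\neq0$ on $\{u=0\}$. This does not follow from \eqref{eq:unstable} alone, since Andersson and Weiss \cite{AW} constructed solutions with cross-shaped and with degenerate singularities.

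The earlier proofs of statements of this kind go through the second variation along the regular part of the free boundary. Monneau and Weiss \cite{MW} treat planar minimizers without a volume constraint. They classify blow-ups and then show that a cross is unstable. Chanillo, Kenig and To \cite{CKT} incorporate a volume constraint, in the composite membrane problem, and Ferreri, Mazari-Fouquer and Prunier \cite{FMP} extend the method to bilinear optimal control. The proof in \cite{CWW} adapts \cite{CKT} and needs no blow-ups. It computes the constrained second variation on regular arcs, and from it derives a weighted trace inequality and a summability criterion on annuli. It then shows that regular points are dense and that regular arcs close up, and it bounds the number of closed curves by means of the isoperimetric inequality.

We replace this chain of arguments by two inequalities at a single point $p\in\{u=0\}$. Comparing the patch with the sets obtained by filling and by emptying $B_r(p)$ gives
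\begin{equation}\label{eq:intro-lower}
 \int_{B_r(p)}|u|\dd\geq\frac\pi8\,r^4\log\frac1r-Cr^4 .
\end{equation}
The logarithm comes from the self-energy of the vorticity that is added or removed. If $\nabla u(p)=0$, then a Taylor expansion of the logarithmic kernel gives
\begin{equation}\label{eq:intro-upper}
 \int_{B_r(p)}|u|\dd\leq\frac14\,r^4\log\frac1r+Cr^4 .
\end{equation}
Since $\pi>2$, the two bounds are incompatible for small $r$. Hence $0$ is a regular value of $u$, and the geometry of the patch follows from the implicit function theorem and the minimum principle.

Several ingredients are known. The existence and threshold argument goes back to Turkington \cite{Turkington} and Burton \cite{Burton}, and the exact energy inequality is \cite[Proposition~3.2]{CWW}. Growth of order $r^2\log(1/r)$ at a critical point is classical, and its coefficient at a cross was computed by Andersson, Shahgholian and Weiss \cite{ASW}. Optimality was used to bound the growth of $u$ from below in \cite{MW,FMP}, at the quadratic scale and as a preparation for blow-up. The deductions in Section~\ref{sec:proof} are standard and parallel those in \cite{CWW}. What appears to be new is the bound \eqref{eq:intro-lower}, together with the observation that its constant already excludes every singular point. We use no result of \cite{CWW}. The only free boundary result that we quote is the analyticity of a level set at points where the gradient is already known to be nonzero \cite{CGK}, which is quoted in \cite{CWW} as well.

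Section~\ref{sec:preliminaries} contains the threshold representation and the growth estimate behind \eqref{eq:intro-upper}. In Section~\ref{sec:variational} we prove \eqref{eq:intro-lower} and exclude critical points. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:preliminaries}

From now on $D$ is a bounded Jordan domain, and $B_r=B_r(0)$. For $f\in L^2(D)$, the function $\G f\in H_0^1(D)$ is the weak solution of $-\Delta\G f=f$. Put $\Hm f=\|\nabla\G f\|_{L^2(D)}$. The weak formulation gives
\begin{equation}\label{eq:duality}
 \Hm f^2=\int_Df\,\G f\dd,\qquad
 \Bigl|\int_Dfv\dd\Bigr|\leq\Hm f\,\|\nabla v\|_{L^2(D)}
 \quad(v\in H_0^1(D)).
\end{equation}
If $f$ is bounded, then for all $1<s<\infty$ and $0<\alpha<1$,
\begin{equation}\label{eq:elliptic}
 \G f\in W^{2,s}_{\mathrm{loc}}(D)\cap C^{1,\alpha}_{\mathrm{loc}}(D)\cap C(\overline D),
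 \qquad \G f=0\quad\text{on }\partial D.
\end{equation}
The interior assertions are standard \cite[Chapter~9]{GT}. For the boundary assertion, recall that every continuous function on $\partial D$ has a harmonic extension in $C(\overline D)$, by Carath\'eodory's theorem \cite[Chapter~2]{Pommerenke} and the Poisson formula. Subtracting such an extension from the Newtonian potential of $f$ yields $w\in C(\overline D)\cap C^1(D)$ with $-\Delta w=f$ and $w|_{\partial D}=0$. The truncations $w_\eps=\operatorname{sgn}(w)(|w|-\eps)_+$ have compact support in $D$, and $\int_D|\nabla w_\eps|^2=\int_Dfw_\eps$ stays bounded as $\eps\downarrow0$. Thus $w\in H_0^1(D)$, and so $w=\G f$.

It is convenient to divide the vorticity by $\lambda$. Set $m=\lambda^{-1}\in(0,|D|)$ and
\[
 \cA_m=\lambda^{-1}\cK_\lambda
 =\Bigl\{\rho\in L^\infty(D):0\leq\rho\leq1,\ \int_D\rho\dd=m\Bigr\}.
\]
The first proposition describes the maximizers in this class. Its inequality \eqref{eq:exchange} is the only form in which maximality is used afterwards.

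\begin{proposition}\label{prop:threshold}
The energy $\cE$ has a maximizer in $\cA_m$. For every maximizer $\rho$ there is $q>0$ such that, with $u=\G\rho-q$ and $A=\{u>0\}$, one has $\rho=\one_A$ a.e.\ and
\begin{equation}\label{eq:exchange}
 \frac12\Hm{\eta-\one_A}^2\leq\int_D|u|\,|\eta-\one_A|\dd
 \qquad\text{for all }\eta\in\cA_m.
\end{equation}
\end{proposition}

\begin{proof}
The set $\cA_m$ is nonempty, convex, closed and bounded in $L^2(D)$, hence weakly compact. By Rellich's theorem $\G$ is compact on $L^2(D)$, so $\cE$ is weakly continuous on $\cA_m$ and attains its maximum.

Let $\rho$ be a maximizer, and choose $q\in\R$ with
\[
 |\{\G\rho>q\}|\leq m\leq|\{\G\rho\geq q\}|.
\]
The strong maximum principle gives $\G\rho>0$ in $D$. As $m<|D|$, it follows that $q>0$. For $\eta\in\cA_m$, the difference $h=\eta-\rho$ has integral zero, and therefore
\begin{equation}\label{eq:expansion}
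 0\geq\cE(\eta)-\cE(\rho)=\int_Duh\dd+\frac12\Hm h^2.
\end{equation}
By the choice of $q$, some $\eta\in\cA_m$ equals $1$ on $\{u>0\}$ and $0$ on $\{u<0\}$. For this $\eta$ we have $uh\geq0$, so \eqref{eq:expansion} forces $h=0$. Hence $\rho=\one_A$ a.e.\ on $\{u\neq0\}$.

The gradient of a Sobolev function vanishes a.e.\ on each of its level sets \cite[Lemma~7.7]{GT}. Applying this to $u$ and then to its first derivatives gives $\rho=-\Delta u=0$ a.e.\ on $\{u=0\}$. Thus $\rho=\one_A$ a.e., and \eqref{eq:exchange} follows from \eqref{eq:expansion}.
\end{proof}

We fix a maximizer, keep the notation $q,u,A$, and write $Z=\{u=0\}$. The set $A$ is open and has area $m>0$. By \eqref{eq:elliptic}, $u$ is continuous on $\overline D$ and
\begin{equation}\label{eq:pde}
 -\Delta u=\one_A\quad\text{in }D,\qquad u=-q\quad\text{on }\partial D.
\end{equation}
In particular, $\{u\geq-q/2\}$ is a compact subset of $D$ that contains $\overline A$ and $Z$.

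We next bound the growth of a solution near a critical zero. The value of the leading coefficient is essential.

\begin{lemma}\label{lem:growth}
Let $w\in C^1(B_R)$ satisfy $0\leq-\Delta w\leq1$ in the sense of distributions, and assume that $w(0)=0$ and $\nabla w(0)=0$. Then there is a constant $C$ such that
\begin{equation}\label{eq:growth}
 |w(x)|\leq\frac1{2\pi}|x|^2\log\frac1{|x|}+C|x|^2
 \qquad(0<|x|<R/2).
\end{equation}
\end{lemma}

\begin{proof}
Put $f=-\Delta w-\frac12$, so that $|f|\leq\frac12$, and let
\[
 P(x)=-\frac1{2\pi}\int_{B_R}\log|x-y|\,f(y)\,\mathrm dy.
\]
This potential is $C^1$, and its gradient is obtained by differentiating under the integral sign \cite[Lemma~4.1]{GT}. Since $\Delta(w-P)=-\frac12$, the function $w-P$ is smooth in $B_R$. Its Taylor expansion at $0$ and the hypotheses on $w$ give
\[
 w(x)=P(x)-P(0)-\nabla P(0)\cdot x+O(|x|^2)\qquad(|x|<R/2).
\]
Identify $\R^2$ with $\mathbb C$. Then
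\[
 \log|x-y|-\log|y|+\frac{x\cdot y}{|y|^2}=k\Bigl(\frac yx\Bigr),
 \qquad
 k(\zeta):=\log\Bigl|1-\frac1\zeta\Bigr|+\operatorname{Re}\frac1\zeta .
\]
Using $|f|\leq\frac12$ and substituting $y=x\zeta$, we obtain
\begin{equation}\label{eq:kernel}
 |w(x)|\leq\frac{|x|^2}{4\pi}\int_{B_{R/|x|}}|k(\zeta)|\,\mathrm d\zeta+C|x|^2,
\end{equation}
where $\mathrm d\zeta$ is area measure. The function $k$ is locally integrable, and the power series of the logarithm shows that
\[
 k(se^{i\theta})=-\frac{\cos2\theta}{2s^2}+O(s^{-3})\qquad(s\geq2).
\]
Because $\int_0^{2\pi}|\cos2\theta|\,\mathrm d\theta=4$, the integral in \eqref{eq:kernel} is at most $2\log(R/|x|)+C$. This proves \eqref{eq:growth}.
\end{proof}

The coefficient $1/(2\pi)$ is attained by the potential of the cross $\{x_1x_2>0\}$, whose leading term is $\pi^{-1}x_1x_2\log(1/|x|)$; see \cite[Section~4]{ASW}.

Finally, we record the case of \cite[Lemma~3]{CGK} in which the right-hand side does not depend on the gradient. It will be applied only after critical points have been excluded.

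\begin{lemma}[Chanillo--Grieser--Kurata]\label{lem:analytic}
Let $H:\R\to\R$ be a bounded Borel function, and let $w\in C^1(U)$ be a weak solution of $\Delta w=H(w)$ in an open set $U\subset\R^2$. If $p\in U$ and $\nabla w(p)\neq0$, then the level set $\{w=w(p)\}$ is a real-analytic curve near $p$.
\end{lemma}

\section{Variational estimates and exclusion of critical points}\label{sec:variational}

Filling or emptying a disk changes the area of the patch, and the change has to be offset elsewhere. The following lemma shows that an area $a$ can be offset away from the disk at a cost of order $a^2$ in \eqref{eq:exchange}.

\begin{lemma}\label{lem:offset}
Let $p\in Z$. There are $R,K,a_0>0$ with $\overline{B_R(p)}\subset D$ and the following property. For $0<a<a_0$, each of the sets
\[
 \{u>0\}\setminus B_R(p),\qquad\{u<0\}\setminus B_R(p)
\]
has a measurable subset of area $a$ on which $|u|\leq Ka$.
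\end{lemma}

\begin{proof}
Being open and nonempty, $A$ contains a closed vertical segment $I$, of length $\ell>0$, that misses the horizontal line through $p$. Let $S$ be the union of the horizontal lines that meet $I$, and choose $R$ with $\overline{B_R(p)}\subset D\setminus S$. Put $\delta=\min\{q/2,\min_Iu\}>0$, and let $L>0$ be a bound for $|\nabla u|$ on the compact set $\{|u|\leq\delta\}\subset D$.

Start at a point of $I$ and move to the right until $\partial D$ is first reached. Along this segment $u$ passes from a value at least $\delta$ to the value $-q$. For $0<\eps<\delta$ it therefore crosses both $(0,\eps)$ and $(-\eps,0)$, and each crossing takes a length of at least $\eps/L$. By Fubini's theorem,
\[
 |S\cap\{0<\pm u<\eps\}|\geq\frac{\ell\eps}L .
\]
It remains to take $K=L/\ell$, $a_0=\delta/K$ and $\eps=Ka$.
\end{proof}

We can now prove the lower bound \eqref{eq:intro-lower}. It holds at every zero of $u$, with no assumption on the shape of $A$ near that point.

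\begin{proposition}\label{prop:lower}
For every $p\in Z$ there is a constant $C$ such that, for all sufficiently small $r>0$,
\begin{equation}\label{eq:lower}
 \int_{B_r(p)}|u|\dd\geq\frac\pi8\,r^4\log\frac1r-Cr^4 .
\end{equation}
\end{proposition}

\begin{proof}
Translate so that $p=0$. Take $R,K,a_0$ from Lemma~\ref{lem:offset}, and let $r<R$ satisfy $\pi r^2<a_0$. Let $F$ be either of the sets $B_r\cap A$ and $B_r\setminus A$, and put $a=|F|$. We claim that
\begin{equation}\label{eq:one-phase}
 \int_F|u|\dd\geq\frac{a^2}{4\pi}\log\frac Rr-Ka^2 .
\end{equation}

We may assume $a>0$. Lemma~\ref{lem:offset} provides a set $E\subset D\setminus B_R$ of area $a$ on which $|u|\leq Ka$, and which lies in the phase opposite to $F$. That is, $E\cap A=\varnothing$ if $F\subset A$, and $E\subset A$ if $F\cap A=\varnothing$. Switching the phase on both $F$ and $E$ preserves the area of the patch. It produces $\eta\in\cA_m$ with
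\[
 h:=\eta-\one_A=\pm(\one_F-\one_E),
\]
and \eqref{eq:exchange} gives
\begin{equation}\label{eq:cost}
 \frac12\Hm h^2\leq\int_F|u|\dd+Ka^2 .
\end{equation}
To bound the left side from below, define $v\in H_0^1(D)$ by
\[
 v=1\ \text{ in }B_r,\qquad
 v(x)=\frac{\log(R/|x|)}{\log(R/r)}\ \text{ in }B_R\setminus B_r,\qquad
 v=0\ \text{ in }D\setminus B_R.
\]
Then $v=1$ on $F$, $v=0$ on $E$, and $\int_D|\nabla v|^2\dd=2\pi/\log(R/r)$. By \eqref{eq:duality},
\[
 a^2=\Bigl(\int_Dhv\dd\Bigr)^2\leq\frac{2\pi}{\log(R/r)}\,\Hm h^2 .
\]
Together with \eqref{eq:cost}, this proves \eqref{eq:one-phase}.

The areas $a_1,a_2$ of the two choices of $F$ add up to $\pi r^2$, so
\[
 \tfrac12\pi^2r^4\leq a_1^2+a_2^2\leq\pi^2r^4 .
\]
Adding the two instances of \eqref{eq:one-phase} yields
\[
 \int_{B_r}|u|\dd\geq\frac\pi8\,r^4\log\frac Rr-K\pi^2r^4,
\]
which is \eqref{eq:lower}.
\end{proof}

This growth is too fast to occur at a critical point.

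\begin{corollary}\label{cor:gradient}
The gradient of $u$ does not vanish at any point of $Z$.
\end{corollary}

\begin{proof}
Suppose that $p\in Z$ and $\nabla u(p)=0$. By \eqref{eq:pde}, Lemma~\ref{lem:growth} applies to $u(p+\cdot)$. Integrating \eqref{eq:growth} in polar coordinates gives, for small $r$,
\[
 \int_{B_r(p)}|u|\dd\leq\int_0^rs^3\log\frac1s\,\mathrm ds+Cr^4
 \leq\frac14\,r^4\log\frac1r+C'r^4 .
\]
Combine this with \eqref{eq:lower}, divide by $r^4\log(1/r)$, and let $r\downarrow0$. The result is $\pi/8\leq1/4$, which is false.
\end{proof}

\section{Proof of the regularity theorem}\label{sec:proof}

We now know that the compact set $Z$ is a regular level set of a superharmonic function. This determines the structure of the patch.

\begin{proposition}\label{prop:structure}
There are real-analytic Jordan curves $\Gamma_1,\dots,\Gamma_N$, with $1\leq N<\infty$, such that
\[
 Z=\partial A=\bigsqcup_{j=1}^N\Gamma_j,\qquad
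 A=\bigsqcup_{j=1}^N\Jint(\Gamma_j).
\]
\end{proposition}

\begin{proof}
The set $Z$ is nonempty because $u$ takes both signs in the connected set $D$. By Corollary~\ref{cor:gradient} and the implicit function theorem, each $p\in Z$ has a neighborhood $U$ in which $Z$ is a $C^1$ graph, with $u>0$ on one side and $u<0$ on the other, and for which $U\cap A$ is connected. In particular $Z\subset\partial A$, and the reverse inclusion holds by continuity. Lemma~\ref{lem:analytic}, with $H=-\one_{(0,\infty)}$, shows that these graphs are analytic. Thus $Z$ is a compact one-dimensional analytic submanifold without boundary. It is therefore a finite disjoint union of analytic Jordan curves $\Gamma_j$.

Let $\Omega_j=\Jint(\Gamma_j)$. The set $\R^2\setminus D$ is connected, unbounded and disjoint from $\Gamma_j$, so $\Omega_j\subset D$. In $\Omega_j$ the function $u$ is superharmonic with zero boundary values. It does not vanish identically there, since $Z$ has no interior points. The strong minimum principle gives $\Omega_j\subset A$. As $\partial\Omega_j=\Gamma_j$ misses $A$, the set $\Omega_j$ is a component of $A$. These components have different boundaries and so are pairwise disjoint.

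Conversely, let $\Omega$ be any component of $A$, and pick $p\in\partial\Omega\subset\partial A$. Then $p\in\Gamma_j$ for some $j$. With $U$ as above, the connected set $U\cap A$ meets both $\Omega$ and $\Omega_j$. Hence $\Omega=\Omega_j$.
\end{proof}

It remains to check the density estimate and to undo the normalization.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\cE(\lambda\rho)=\lambda^2\cE(\rho)$, the maximizers in $\cK_\lambda$ are exactly the functions $\lambda\rho$, where $\rho$ is a maximizer in $\cA_m$. Take $A_\lambda=A$, $q_\lambda=q$ and $u_\lambda=u$. Existence, the inclusion $\overline{A_\lambda}\subset D$ and assertion (i) follow from Proposition~\ref{prop:threshold} and \eqref{eq:pde}. Corollary~\ref{cor:gradient} and the compactness of $Z$ give $g:=\min_Z|\nabla u|>0$. With Proposition~\ref{prop:structure}, this proves (ii).

For (iii), let $r_*=\frac12\dist(Z,\partial D)$, and let $M$ be the $\alpha$-H\"older seminorm of $\nabla u$ on the closed $r_*$-neighborhood of $Z$. If $p\in Z$ and $0<r<r_*$, then
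\[
 |u(x)-\nabla u(p)\cdot(x-p)|\leq Mr^{1+\alpha}\qquad(x\in B_r(p)).
\]
Inside $B_r(p)$, the set $A$ therefore agrees with the half-plane $\{\nabla u(p)\cdot(x-p)>0\}$ except in a strip of width $2Mr^{1+\alpha}/g$. The part of this strip in $B_r(p)$ has area at most $4Mr^{2+\alpha}/g$. This gives \eqref{eq:density} with $C=4M/(\pi g)$.
\end{proof}

\begin{remark}
The same proof gives (i)--(iii) for a local maximizer, meaning a function $\rho$ that maximizes $\cE$ in an $L^1$-neighborhood of itself in $\cA_m$. To obtain $\rho=\one_A$ in Proposition~\ref{prop:threshold}, apply \eqref{eq:expansion} to $\rho+t(\eta-\rho)$ for a small $t>0$. Inequality \eqref{eq:exchange} then holds for all $\eta\in\cA_m$ close to $\one_A$ in $L^1$. This is enough, because the competitors in Proposition~\ref{prop:lower} differ from $\one_A$ on a set of area at most $2\pi r^2$.
\end{remark}

\end{document}
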